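\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=614pt,width=400pt,tmargin=117pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of partial regularity in dimension 4]{A short proof of partial regularity for the Navier-Stokes equations in $\R^4\times[0,T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's theorem that, for solenoidal initial data in $L^2$ and solenoidal forces in $L^q_{\mathrm{loc}}\cap L^{3/2}$ with $q>3$, the Navier-Stokes equations in $\R^4\times[0,T]$ have a weak solution which obeys local energy inequalities with defect measures and whose singular set has finite $2$-dimensional parabolic Hausdorff measure. Partial regularity is deduced from one weighted energy estimate for Leray's approximations. The proof needs no iteration over scales, no local decomposition of the pressure and no concentration-compactness inequality.
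\end{abstract}

\maketitle

\section{The Navier-Stokes equations in dimension 4}

\subsection{Introduction}

We study the Cauchy problem
\begin{equation}\label{NS}
\begin{aligned}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p&=f\quad\text{in }D:=\R^4\times[0,T],\\
\divr u&=0,
\end{aligned}
\end{equation}
where the initial velocity $u(\cdot,0)=u_0\in L^2(\R^4)$ and the force $f$ are weakly solenoidal.

Weak solutions of finite energy go back to Leray \cite{Leray}, who obtained them by mollifying the transport velocity. In dimension $3$, Caffarelli, Kohn and Nirenberg \cite{CKN}, building on work of Scheffer \cite{Sch77}, showed that the singular set of a suitable weak solution is null for the $1$-dimensional parabolic Hausdorff measure. Their regularity criteria have since been revisited with compactness arguments \cite{Lin}, Morrey spaces \cite{Kuk}, De Giorgi's method \cite{Vas} and weak-strong uniqueness \cite{ABP}. Suitability means that the local energy inequality holds, and in dimension $3$ this follows from the compactness of the approximate solutions in $L^3_{t,x}$.

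In dimension $4$ the energy bounds the $L^3_{t,x}$ norm but gives no compactness there. Scheffer \cite{Sch78} nevertheless constructed solutions, for $f=0$, whose singular sets have finite $3$-dimensional Hausdorff measure. The exponent $2$ was reached by Dong and Du \cite{DD} at the first blow-up time, and by Dong and Gu \cite{DG} and Wang and Wu \cite{WW} for solutions assumed to be suitable. B.~Wu \cite{Wu} then obtained an unconditional result, by adding defect measures to the local energy inequality and carrying them through the scheme of \cite{CKN}. We know of no other proof of this result.

\subsection{Main result, new observations, and the organization of this paper}

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Wu {\cite[Theorem 1.1]{Wu}}]\label{main}
Let $T>0$ and $q>3$, and let $u_0\in L^2(\R^4)$ and $f\in L^q_{\mathrm{loc}}\cap L^{3/2}(D)$ be weakly solenoidal. Then \eqref{NS} has a weak solution set $(u,p,\lambda,\omega)$, in the sense of Definition \ref{wss}, for which the local energy inequalities \eqref{LE1} and \eqref{LE2} hold. The pair $(u,p)$ is a weak solution, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(D)$, $p\in L^{3/2}(D)$, and the singular set $S$ of Definition \ref{sing} satisfies
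\[
\mathcal P^2(S)\le C\big(\|u_0\|_{L^2(\R^4)}^2+\|f\|_{L^{3/2}(D)}^2\big)<\infty
\]
with an absolute constant $C$.
\end{theorem}

The two local energy inequalities are stated here in a corrected form. As printed in \cite{Wu}, they fail for an elementary reason even when $f=0$. Remark \ref{constants} lists the changes and gives the counterexample.

Let $u_k$ be Leray's approximations. For $z=(x_0,t_0)$ and $r\ge0$, we consider the following potential of the dissipation:
\begin{equation}\label{defN}
N_k(z,r):=\int_0^{t_0}\!\!\int_{\R^4}\frac{|\nabla u_k|^2}{\rho^2}\,dxdt,\qquad
\rho:=\big(|x-x_0|^2+t_0-t+r^2\big)^{1/2}.
\end{equation}
The proof rests on two observations.
\begin{enumerate}[leftmargin=*]
\item The energy of $u_k$ with a weight comparable to $\rho^{-7/2}$ obeys a \emph{linear} Gronwall inequality, in which the nonlinearity costs only a factor $e^{C_0N_k(z,r)}$ and a small power of the scale. No smallness is required. Duhamel's formula then gives $|u_k(z)|\le Me^{C_0N_k(z,0)}$.
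\item The dissipation term in the same inequality controls $-\partial_rN_k$. Therefore $r\mapsto e^{-C_0N_k(z,r)}$ is Lipschitz, uniformly in $k$ and locally uniformly in $z$.
\end{enumerate}
Near a point where the limiting dissipation has small $2$-dimensional density, one has $e^{-C_0N_k(z,r)}\ge c\sqrt r$ for large $k$. By (2), this inequality at one small radius keeps $e^{-C_0N_k(z,0)}$ away from zero. By (1), the $u_k$ are then uniformly bounded.

Section \ref{sec2} constructs the solution and proves the local energy inequalities. Section \ref{sec3} proves partial regularity. Some standard facts on weights and kernels are verified in the appendix.

\subsection{Connection with Wu's proof}

The construction in Section \ref{sec2}, including the defect measures and the cutoff argument for tightness, is Wu's. Lemma \ref{defect} is a version of \cite[Lemma 2.12]{Wu} with a shorter proof. The main difference lies in Section \ref{sec3}. In \cite{Wu}, regularity is proved after passing to the limit. This calls for a concentration-compactness inequality between $\omega$ and $\lambda$, two local pressure estimates, an induction on dyadic scales and a second decay iteration. We estimate the approximations themselves, as Scheffer did in \cite{Sch78}, and neither $\omega$ nor the inequalities \eqref{LE1} and \eqref{LE2} enter the bound on $S$. On the other hand, we use the formula for the pressure in the whole space. This is the setting of Theorem \ref{main}, but we do not recover the purely local criteria that \cite{Wu} proves along the way.

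\subsection{Connection with weighted energy methods}

Energy estimates with the scale-invariant weight $|x|^{-1}$ in $\R^3$, together with weighted bounds for the pressure, underlie \cite[Theorem D]{CKN} and its developments in \cite{DL,CM}. There they serve to verify the regularity criteria of \cite{CKN}, whereas our more singular weight takes the place of those criteria. Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} combine Muckenhoupt weights with Gronwall's inequality to construct solutions of infinite energy. Backward caloric test functions are due to Scheffer. Subtracting averages from $|u|^2$ and $p$ in the energy flux, and the final covering argument, come from \cite{CKN}. Heat potentials are used to pass from Morrey-type bounds to regularity by O'Leary \cite{OL} and Kukavica \cite{Kuk}. We have not found observations (1) and (2) in the literature.

\section{Weak solution sets and their local energy inequalities}\label{sec2}

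We write $D_t:=\R^4\times[0,t]$ and $\|\cdot\|_m$ for the norm of $L^m(\R^4)$, and we often omit $dx$ and $dxdt$. Functions in $C_c^\infty(D)$ need not vanish at $t=0$ or $t=T$. Let $\mathbb P$ be the Leray projection, $R_i$ the Riesz transforms, and $\RR G:=R_iR_jG^{ij}$. Fix a radial $0\le\chi\in C_c^\infty(B_1)$ of integral $1$, and set $\chi_k:=\epsilon_k^{-4}\chi(\cdot/\epsilon_k)$ with $\epsilon_k\to0$. The symbols $\lesssim$ and $\simeq$ hide absolute constants. The hypotheses of Theorem \ref{main} are in force throughout.

\subsection{Regularized equations and compactness}

Leray's regularization of \eqref{NS} is
\begin{equation}\label{reg}
\begin{gathered}
\partial_tu_k-\Delta u_k+(\tilde u_k\cdot\nabla)u_k+\nabla p_k=f,\qquad \divr u_k=0,\qquad u_k(0)=u_0,\\
\tilde u_k:=\chi_k*u_k,\qquad p_k:=\RR(\tilde u_k\otimes u_k).
\end{gathered}
\end{equation}
We solve it in $V:=C_tL^2_x\cap L^2_tH^1_x$, with $\|v\|_V^2:=\sup_t\|v\|_2^2+\iint|\nabla v|^2$. By the inequalities of H\"older and Sobolev,
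\begin{equation}\label{L3}
\|v\|_3^3\le\|v\|_2\|v\|_4^2\lesssim\|v\|_2\|\nabla v\|_2^2,\qquad\text{so that}\qquad \|v\|_{L^3(D)}\lesssim\|v\|_V .
\end{equation}

\begin{lemma}\label{exist}
For each $k$, problem \eqref{reg} has a solution $u_k\in V$, and
\begin{equation}\label{bounds}
\|u_k\|_V^2+\|p_k\|_{L^{3/2}(D)}\lesssim\|u_0\|_2^2+\|f\|_{L^{3/2}(D)}^2 .
\end{equation}
Let $F_k:=|u_k|^2\tilde u_k+2p_ku_k$. If $\phi$ is smooth on $D_t$ and bounded together with its derivatives, then
\begin{equation}\label{EE}
\begin{split}
\int|u_k(t)|^2\phi(t)&+2\iint_{D_t}|\nabla u_k|^2\phi=\int|u_0|^2\phi(0)\\
&+\iint_{D_t}\Big(|u_k|^2(\partial_t\phi+\Delta\phi)+F_k\cdot\nabla\phi+2f\cdot u_k\phi\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The heat equation is well posed in $V$ for initial data in $L^2$ and sources in $X:=L^1_tL^2_x+L^2_tH^{-1}_x$. We have $f\in X$. Indeed, $L^{4/3}\subset H^{-1}$, and the integrable function $I(t):=\|f(t)\|_{3/2}^{3/2}$ bounds both $\|f1_{\{|f|\le I^2\}}\|_2$ and $\|f1_{\{|f|>I^2\}}\|_{4/3}^2$. Now consider
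\begin{equation}\label{duhamel}
u_k(t)=e^{t\Delta}u_0+\int_0^te^{(t-t')\Delta}\big(f-\mathbb P\,\partial_i(\tilde u_k^iu_k)\big)(t')\,dt' .
\end{equation}
Since $\|\chi_k*v\|_\infty\le\|\chi_k\|_2\|v\|_2$, the bilinear term has norm $O(\delta^{1/2}\|\chi_k\|_2)$ on $V$ over a time interval of length $\delta$. The contraction principle gives a solenoidal solution, which continues as long as $\|u_k(t)\|_2$ stays bounded. As $\tilde u_k\otimes u_k$ and $p_k$ are in $L^2_{t,x}$, we have $\partial_tu_k\in X$. We may thus test \eqref{reg} with $2u_k\phi$, which gives \eqref{EE}. For $\phi=1$ we find, using \eqref{L3},
\[
\|u_k\|_V^2\lesssim\|u_0\|_2^2+\|f\|_{L^{3/2}(D)}\|u_k\|_V .
\]
Hence $u_k$ exists on $[0,T]$, and \eqref{bounds} follows because $\RR$ is bounded on $L^{3/2}$.
\end{proof}

We shall discard mixed terms by the following consequence of Vitali's convergence theorem. If $g_k$ is bounded in $L^m(D)$ and tends to $0$ in measure, and $g\in L^l(D)$, where $m,l<\infty$, then
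\begin{equation}\label{mixed}
g_kg\to0\quad\text{in }L^n(D),\qquad \tfrac1n=\tfrac1m+\tfrac1l .
\end{equation}

\begin{lemma}\label{limit}
Along a subsequence, $u_k\to u$ weakly in $L^2_tH^1_x$, weakly-$*$ in $L^\infty_tL^2_x$ and strongly in $L^2(D)$, and $p_k\to p:=\RR(u\otimes u)$ weakly in $L^{3/2}(D)$. The pair $(u,p)$ solves \eqref{NS} in distributions, $u$ is weakly continuous into $L^2$, and $u(0)=u_0$. With $v_k:=u_k-u$, there are finite nonnegative measures $\lambda,\omega$ on $D$ such that
\begin{align*}
|\nabla v_k|^2dxdt&\to\lambda,&|\nabla u_k|^2dxdt&\to\mu:=|\nabla u|^2dxdt+\lambda,\\
|v_k|^3dxdt&\to\omega,&|u_k|^3dxdt&\to|u|^3dxdt+\omega,
\end{align*}
when tested with bounded continuous functions.
\end{lemma}

\begin{proof}
Let $0\le\xi\le1$ be smooth, with $\xi=0$ in $B_1$ and $\xi=1$ outside $B_2$. For $\phi=\xi(x/\ell)$ and $\ell\ge1$, the right side of \eqref{EE} is at most
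\[
\int_{|x|>\ell}|u_0|^2+O\big(\ell^{-1}+\|f\|_{L^{3/2}(\{|x|>\ell\})}\big),
\]
uniformly in $k$ and $t$. Hence $\sup_k\|\xi(\cdot/\ell)u_k\|_V\to0$ as $\ell\to\infty$. In view of \eqref{L3}, the densities $|u_k|^2$, $|u_k|^3$ and $|\nabla u_k|^2$ are tight.

By \eqref{reg} and \eqref{bounds}, $\partial_tu_k$ is bounded in $L^{3/2}(0,T;W^{-1,3/2}(B_\ell))$ for each $\ell$. The Aubin-Lions lemma \cite{Simon} and tightness give a subsequence converging in $L^2(D)$. The Arzel\`a-Ascoli theorem gives $u_k(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, with $u$ weakly continuous. It follows that $\tilde u_k\otimes u_k\to u\otimes u$ in $L^1(D)$ and weakly in $L^{3/2}(D)$, so we can pass to the limit in \eqref{reg} on every $D_t$.

Prokhorov's theorem provides $\lambda$ and $\omega$. The other two limits follow from $\nabla v_k\rightharpoonup0$, and from \eqref{mixed} applied to
$\big||u_k|^3-|u|^3-|v_k|^3\big|\lesssim|v_k|^2|u|+|v_k||u|^2$.
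\end{proof}

\begin{definition}[{\cite[Definition 2.11]{Wu}}]\label{wss}
A \emph{weak solution set} of \eqref{NS} is a quadruple $(u,p,\lambda,\omega)$ arising from solutions of \eqref{reg} through the limits in Lemma \ref{limit}.
\end{definition}

We fix this subsequence from now on.

\subsection{Local energy inequalities}

On the right side of \eqref{EE}, only the flux $F_k$ may fail to converge to its natural limit $F:=(|u|^2+2p)u$. The failure is controlled by $\omega$.

\begin{lemma}\label{defect}
There is an absolute constant $C_1$ such that, for $0\le\zeta\in C_c(D)$,
\[
\limsup_{k\to\infty}\iint_D\zeta\,|F_k-F|\le C_1\iint_D\zeta\,d\omega .
\]
\end{lemma}

\begin{proof}
Put $\tilde v_k:=\chi_k*v_k$, $G_k:=\tilde v_k\otimes v_k$ and $\pi_k:=\RR G_k$. The sequence $G_k$ is bounded in $L^{3/2}(D)\cap L^\infty_tL^1_x$ and tends to $0$ in $L^1(D)$. By interpolation $G_k\to0$ in $L^{3/2}_tL^{6/5}_x$, and so does $\pi_k$. Thus \eqref{mixed} applies to $v_k,\tilde v_k$ with $m=3$ and to $\pi_k$ with $m=3/2$. Insert $u_k=u+v_k$ and $\tilde u_k=\chi_k*u+\tilde v_k$, where $\chi_k*u\to u$ in $L^3(D)$. We obtain first $p_k-p-\pi_k\to0$ in $L^{3/2}(D)$, and then
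\begin{equation}\label{split}
F_k-F-\big(|v_k|^2\tilde v_k+2\pi_kv_k\big)\to0\quad\text{in }L^1(D).
\end{equation}

By uniform approximation we may assume $\zeta=\eta^3$ with $0\le\eta\in C_c^\infty(D)$. Since $\eta\tilde v_k-\chi_k*(\eta v_k)$ is $O(\epsilon_k)$ in $L^3(D)$,
\[
\|\eta\tilde v_k\|_{L^3(D)}\le\|\eta v_k\|_{L^3(D)}+o(1).
\]
The commutator $[\eta^2,\RR]$ is dominated by convolution with $C_\eta\min(|x|^{-3},|x|^{-4})$, a function in $L^{6/5}(\R^4)$. By Young's inequality it maps $L^{6/5}$ to $L^{3/2}$, so
\[
\|\eta^2\pi_k\|_{L^{3/2}(D)}\lesssim\|\eta^2G_k\|_{L^{3/2}(D)}+o(1)\le\|\eta v_k\|_{L^3(D)}^2+o(1).
\]
Now \eqref{split} and H\"older's inequality give $\iint\eta^3|F_k-F|\lesssim\iint\eta^3|v_k|^3+o(1)$.
\end{proof}

\begin{proposition}\label{LEI}
Let $0\le\varphi\in C_c^\infty(D)$ with $\varphi(\cdot,0)=0$, and put
\[
\mathcal E(\varphi):=\limsup_{k\to\infty}\sup_t\int|u_k(t)|^2\varphi(t)+\iint_D|\nabla u|^2\varphi+\iint_D\varphi\,d\lambda .
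\]
Whenever $\varphi=\sum_{i=1}^n\varphi_i$ with $\varphi_i\in C_c^\infty(D)$, and $\gamma_i\in L^{3/2}(0,T)$, we have
\begin{equation}\label{LE1}
\begin{split}
\tfrac23\mathcal E(\varphi)\le{}&\iint_D|u|^2|\partial_t\varphi+\Delta\varphi|
+2\sum_{i=1}^n\iint_D\big(|u|^3+|p-\gamma_i|^{3/2}\big)|\nabla\varphi_i|\\
&+C_1\sum_{i=1}^n\iint_D|\nabla\varphi_i|\,d\omega+2\sup_t\iint_{D_t}f\cdot u\varphi ,
\end{split}
\end{equation}
\begin{equation}\label{LE2}
\begin{split}
\tfrac23\mathcal E(\varphi)\le{}&\iint_D|u|^2|\partial_t\varphi+\Delta\varphi|+C_1\iint_D|\nabla\varphi|\,d\omega\\
&+\sup_t\iint_{D_t}\Big((|u|^2+2p)\,u\cdot\nabla\varphi+2f\cdot u\varphi\Big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{EE}, Lemma \ref{defect} with $\zeta=|\nabla\varphi|$, and the convergence of $u_k$ in $L^2(D)$,
\begin{equation}\label{LE0}
\begin{split}
\int|u_k(t)|^2\varphi(t)&+2\iint_{D_t}|\nabla u_k|^2\varphi\le C_1\iint_D|\nabla\varphi|\,d\omega+o(1)\\
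&+\iint_{D_t}\Big(|u|^2(\partial_t\varphi+\Delta\varphi)+F\cdot\nabla\varphi+2f\cdot u\varphi\Big)
\end{split}
\end{equation}
as $k\to\infty$, uniformly in $t\in[0,T]$. Hence the right side of \eqref{LE2} bounds both the first term of $\mathcal E(\varphi)$ and $2\iint\varphi\,d\mu$. This proves \eqref{LE2}. For \eqref{LE1}, write $\nabla\varphi=\sum_i\nabla\varphi_i$ in \eqref{LE2}. Since $\int u\cdot\nabla\varphi_i\,dx=0$, we may replace $p$ by $p-\gamma_i$ in the $i$-th term. Then use $2|p-\gamma_i||u|\le\frac43|p-\gamma_i|^{3/2}+\frac23|u|^3$.
\end{proof}

\begin{remark}\label{constants}
In \cite[Proposition 2.13]{Wu} these inequalities are printed with $1$ for $\frac23$ and $3$ for $C_1$, with coefficient $1$ on the force, and with the signed integrals taken over $D$. The second one also has the term $2\iint|u-\beta(t)|^3|\nabla\varphi|$ on the right, which we do not need.

The printed form cannot hold. Take $f=0$, $u_0\ne0$, $n=1$, $\gamma_1=0$, $\beta=0$ and $\varphi=\theta(t)(1-\xi(x/\ell))$, where $\xi$ is as above and $\theta$ increases from $\theta(0)=0$ to $\theta=1$ on $[\delta,T]$. As $\ell\to\infty$, either printed inequality gives
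\[
\|u(\delta)\|_2^2+\int_\delta^T\|\nabla u\|_2^2\,dt\le\int_0^\delta\theta'\|u\|_2^2\,dt\le\|u_0\|_2^2 .
\]
Letting $\delta\to0$ and using weak continuity, we get $\nabla u=0$, which contradicts $u_0\neq0$. Our factors $\frac23$ and $2$ and the supremum in $t$ are what the identity \eqref{EE} produces. The coefficient of $\omega$ is unspecified also in \cite[Lemma 2.12]{Wu}, from which the printed inequalities are derived. None of these changes affects their use in \cite{Wu}.
\end{remark}

\section{Partial regularity}\label{sec3}

\subsection{Weighted estimates in space dimension 4}

Let $z=(x_0,t_0)\in\R^4\times(0,T]$ and $0\le r\le1$. On $D_{t_0}$ we put
\[
s:=t_0-t+r^2,\qquad\rho=(|x-x_0|^2+s)^{1/2},\qquad w:=\rho^{-7/4},\qquad\phi:=e^{s\Delta}|\cdot-x_0|^{-7/2}.
\]
The function $\phi$ is radial about $x_0$ and solves $\partial_t\phi+\Delta\phi=0$. The exponent $7/2$ is chosen below $4$ for the sake of the pressure, and above $3$ for the sake of Duhamel's formula. We need the following standard facts, which are checked in Appendix \ref{app}.

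\begin{lemma}\label{weights}
The following hold with constants independent of $x_0$, $s>0$ and $k$.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item For $0\le a<4$ and $1<m<\infty$, the Riesz transforms and convolution with $\chi_k$ are bounded on $L^m(\R^4,\rho^{-a}dx)$.
\item $\phi\simeq w^2$, and $|\nabla^j\phi|\le C(j)\,w^2\rho^{-j}$ for all $j\ge1$.
\item The kernels of $e^{s\Delta}$ and $e^{s\Delta}\mathbb P\,\partial_i$, evaluated at $x_0-x$, are $O(\rho^{-4})$ and $O(\rho^{-5})$, respectively.
\end{enumerate}
\end{lemma}

The next lemma estimates the transport term and the pressure together. Its point is that one of the three factors is the integrand of $N_k$.

\begin{lemma}\label{flux}
Fix $s>0$. Let $v\in H^1(\R^4)$ be solenoidal, $\tilde v:=\chi_k*v$ and $\pi:=\RR(\tilde v\otimes v)$. Then
\[
\Big|\int\big(|v|^2\tilde v+2\pi v\big)\cdot\nabla\phi\Big|\lesssim\|wv\|_2\,\|wv\|_4\,\|\rho^{-1}\nabla v\|_2 .
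\]
\end{lemma}

\begin{proof}
Assume $x_0=0$ and let $W:=w/\rho=\rho^{-11/4}$. We claim that, for scalar $g\in W^{1,4/3}(\R^4)$ and solenoidal $h\in H^1(\R^4)$,
\begin{equation}\label{pair}
\Big|\int g\,h\cdot\nabla\phi\Big|\lesssim\|wh\|_2\,\|W\nabla g\|_{4/3}.
\end{equation}
Let $\bar g(x)$ be the mean of $g$ over the sphere $\partial B_{|x|}$. Since $\phi$ is radial and $h$ has zero flux through every sphere, $\int\bar g\,h\cdot\nabla\phi=0$. As $|\nabla\phi|\lesssim wW$, the left side of \eqref{pair} is at most a constant times $\|wh\|_2\|W(g-\bar g)\|_2$. The Sobolev inequality and $|\nabla W|\lesssim W/|x|$ give
\[
\|W(g-\bar g)\|_2\lesssim\|W\nabla g\|_{4/3}+\|W\nabla\bar g\|_{4/3}+\Big\|W\,\frac{g-\bar g}{|x|}\Big\|_{4/3}.
\]
On each sphere about the origin $W$ is constant. The $L^{4/3}$ norms of $\nabla\bar g$ and $(g-\bar g)/|x|$ on that sphere are controlled by that of $\nabla g$, by the inequalities of Jensen and Poincar\'e, respectively. This proves \eqref{pair}.

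We apply \eqref{pair} to $(g,h)=(|v|^2,\tilde v)$ and $(g,h)=(\pi,v)$. Both scalars lie in $W^{1,4/3}$, because $H^1\subset L^2\cap L^4$. Since $\partial_lR_j=R_l\partial_j$ and $\divr v=0$,
\[
\partial_l\pi=R_lR_i\big(v\cdot\nabla\tilde v^i\big).
\]
We have $W^{4/3}=\rho^{-11/3}$ and $11/3<4$, so Lemma \ref{weights}(i) and H\"older's inequality yield
\begin{align*}
\big\|W\nabla|v|^2\big\|_{4/3}+\|W\nabla\pi\|_{4/3}
&\lesssim\big\|W|v|\,(|\nabla v|+|\nabla\tilde v|)\big\|_{4/3}\\
&\le\|wv\|_4\big(\|\rho^{-1}\nabla v\|_2+\|\rho^{-1}\nabla\tilde v\|_2\big).
\end{align*}
Finally, $\|\rho^{-1}\nabla\tilde v\|_2\lesssim\|\rho^{-1}\nabla v\|_2$ and $\|w\tilde v\|_2\lesssim\|wv\|_2$, again by Lemma \ref{weights}(i).
\end{proof}

Let $K\subset\R^4\times(0,T]$ be compact. Below, $M$ denotes constants that depend on $K,T,q,u_0$ and $f$, but not on $k$, $r$ or $z\in K$. We shall use that, for $0\le a<6$, the integral of $\rho^{-a}$ over $B_1(x_0)\times[0,t_0]$ is bounded uniformly in $z$ and $r$.

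\begin{proposition}\label{gronwall}
There is an absolute constant $C_0>0$ such that, for all $k$, $z\in K$, $0<r\le1$ and $0\le t\le t_0$,
\begin{equation}\label{WE}
\int w^2|u_k|^2(x,t)\,dx+\iint_{D_t}w^2|\nabla u_k|^2\le M\,s^{-1/8}\,e^{C_0N_k(z,r)} .
\end{equation}
\end{proposition}

\begin{proof}
Consider the functions of time
\[
E:=1+\int|u_k|^2\phi,\qquad H:=\int|\nabla u_k|^2\phi,\qquad Y:=H+\frac Es .
\]
We have $\|wu_k\|_2^2\lesssim E$. Since $|\nabla w|\lesssim s^{-1/2}w$, the Sobolev inequality gives $\|wu_k\|_4^2\lesssim Y$, and hence $\|wu_k\|_3\lesssim E^{1/6}Y^{1/3}$ by \eqref{L3}. By \eqref{EE}, $E$ is absolutely continuous. For almost every $t$, Lemma \ref{flux} and Young's inequality give
\begin{align*}
E'+2H&=\int F_k\cdot\nabla\phi+2\int f\cdot u_k\phi\\
&\le C\|\rho^{-1}\nabla u_k\|_2E^{1/2}Y^{1/2}+C\|wf\|_{3/2}E^{1/6}Y^{1/3}\\
&\le\tfrac18Y+C_0\|\rho^{-1}\nabla u_k\|_2^2E+C_0\|wf\|_{3/2}^{3/2}E^{1/4}.
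\end{align*}
As $E\ge1$, we arrive at the linear inequality
\[
E'+H\le\Big(\frac1{8s}+C_0\|\rho^{-1}\nabla u_k\|_2^2+C_0\|wf\|_{3/2}^{3/2}\Big)E .
\]
By Gronwall's lemma and \eqref{defN},
\[
E(t)+\int_0^tH\le E(0)\Big(\frac{T+1}s\Big)^{1/8}\exp\Big(C_0N_k(z,r)+C_0\iint_{D_{t_0}}|f|^{3/2}\rho^{-21/8}\Big).
\]
Here $E(0)\le1+Ct_0^{-7/4}\|u_0\|_2^2\le M$. The last integral is also at most $M$. For $|x-x_0|\ge1$ this follows from $f\in L^{3/2}(D)$. For $|x-x_0|<1$ it follows from the Cauchy-Schwarz inequality, since $f\in L^3_{\mathrm{loc}}(D)$ and $21/4<6$.
\end{proof}

\subsection{Partial regularity results}

Each of the two terms on the left of \eqref{WE} gives one of the following estimates. We use the convention $e^{-\infty}=0$.

\begin{corollary}\label{two}
For all $k$ and $0<r\le1$,
\begin{align}
|u_k(z)|&\le Me^{C_0N_k(z,0)}&&\text{for almost every }z\in K,\label{point}\\
e^{-C_0N_k(z,0)}&\ge e^{-C_0N_k(z,r)}-Mr&&\text{for every }z\in K.\label{lip}
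\end{align}
\end{corollary}

\begin{proof}
By monotone convergence, $N_k(z,r)\uparrow N_k(z,0)$ as $r\downarrow0$, and \eqref{WE} remains true for $r=0$ and $t<t_0$. Take $r=0$. By \eqref{duhamel} and Lemma \ref{weights}(iii), for almost every $z$,
\[
|u_k(z)|\lesssim t_0^{-1}\|u_0\|_2+\iint_{D_{t_0}}\rho^{-4}|f|+\iint_{D_{t_0}}\rho^{-5}|\tilde u_k||u_k| .
\]
The term with $f$ is at most $M$ by H\"older's inequality. Indeed, $\rho^{-4}$ is bounded in $L^3$ on $\{|x-x_0|\ge1\}$, and in $L^{q'}$ on $\{|x-x_0|<1\}$ because $q>3$ means $4q'<6$. Since $\rho^{-5}\le s^{-3/4}w^2$, Lemma \ref{weights}(i) and \eqref{WE} bound the last term by
\[
\int_0^{t_0}s^{-3/4}\|w\tilde u_k\|_2\|wu_k\|_2\,dt\le Me^{C_0N_k(z,0)}\int_0^{T}s^{-7/8}\,ds .
\]
This proves \eqref{point}.

For $r>0$, we differentiate \eqref{defN}, and use $\rho\ge r$ and \eqref{WE} at $t=t_0$, where $s=r^2$:
\[
-\partial_rN_k(z,r)=2r\iint_{D_{t_0}}\frac{|\nabla u_k|^2}{\rho^4}
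\le2r^{1/2}\iint_{D_{t_0}}w^2|\nabla u_k|^2\le Mr^{1/4}e^{C_0N_k(z,r)} .
\]
Thus $\partial_re^{-C_0N_k(z,r)}\le M$ on $(0,1]$, and integration gives \eqref{lip}.
\end{proof}

The centered cylinders $Q^*_r(x,t):=B_r(x)\times(t-\frac{r^2}2,t+\frac{r^2}2)$ are the balls of the metric
\[
d\big((x,t),(x',t')\big):=\max\big\{|x-x'|,\sqrt{2|t-t'|}\big\}.
\]
We extend the measure $\mu=|\nabla u|^2dxdt+\lambda$ by zero outside $D$.

\begin{proposition}\label{crit}
Let $\tau:=1/(64C_0)$. Suppose that $z_*\in\R^4\times(0,T]$ satisfies
\[
\limsup_{r\to0}r^{-2}\mu\big(Q^*_r(z_*)\big)<\tau .
\]
Then there are $r>0$ and $k_0$ such that $\{u_k\}_{k\ge k_0}$ is bounded in $L^\infty(Q^*_r(z_*)\cap D)$. In particular, $u\in L^\infty(Q^*_r(z_*)\cap D)$.
\end{proposition}

\begin{proof}
Let $K$ be a compact neighborhood of $z_*$ relative to $\R^4\times(0,T]$, and consider $r\le1$ so small that $U_r:=Q^*_r(z_*)\cap D\subset K$. If $z\in U_r$, the weight $\rho$ belonging to $z$ and $r$ satisfies
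\[
d(z_*,\cdot)+r\le d(z,\cdot)+2r\le4\rho\quad\text{on }D_{t_0}.
\]
The function $(d(z_*,\cdot)+r)^{-2}$ is bounded and continuous. Lemma \ref{limit} and Fubini's theorem therefore give
\begin{align*}
\limsup_{k\to\infty}\sup_{z\in U_r}N_k(z,r)
&\le16\iint_D\frac{d\mu}{(d(z_*,\cdot)+r)^2}
=32\int_0^\infty\frac{\mu(Q^*_\sigma(z_*))}{(\sigma+r)^3}\,d\sigma\\
&\le32\tau\log\frac1r+L .
\end{align*}
Here $L$ is independent of $r$, because $\mu(Q^*_\sigma(z_*))\le\tau\sigma^2$ for small $\sigma$ and $\mu$ is finite. Put $c:=e^{-C_0(L+1)}$. By \eqref{lip} and the choice of $\tau$,
\[
e^{-C_0N_k(z,0)}\ge c\sqrt r-Mr\qquad\text{for all }z\in U_r\text{ and }k\ge k_0(r).
\]
Fix $r$ so small that the right side is positive. Then \eqref{point} bounds $u_k$ on $U_r$, uniformly in $k\ge k_0$.
\end{proof}

\begin{definition}\label{sing}
The \emph{singular set} $S$ consists of those $(x,t)\in\R^4\times(0,T]$ for which $u$ is not essentially bounded on any cylinder $B_r(x)\times(t-r^2,t)$. For $A\subset\R^4\times\R$, the $2$-dimensional parabolic Hausdorff measure is
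\[
\mathcal P^2(A):=\lim_{\delta\to0}\ \inf\Big\{\sum_ir_i^2\ :\ A\subset\bigcup_iQ^*_{r_i}(z_i),\ r_i<\delta\Big\}.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{exist} and \ref{limit} and Proposition \ref{LEI} give everything except the bound on $S$. Fix $\delta>0$. By Proposition \ref{crit}, each $z\in S$ is the center of a ball $Q^*_r(z)$ with $r<\delta/5$ and $\mu(Q^*_r(z))>\tau r^2/2$. Vitali's covering lemma in the metric $d$ selects countably many disjoint such balls $Q^*_{r_i}(z_i)$ with $S\subset\bigcup_iQ^*_{5r_i}(z_i)$. Then
\[
\sum_i(5r_i)^2\le\frac{50}\tau\sum_i\mu\big(Q^*_{r_i}(z_i)\big)\le\frac{50}\tau\,\mu(D)\lesssim\|u_0\|_2^2+\|f\|_{L^{3/2}(D)}^2
\]
by \eqref{bounds}. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{remark}
Local vanishing of the defect measures in the nonstationary problem was left open in \cite[Section 1.2]{Wu2}. Both measures vanish on the set $U_r$ found in Proposition \ref{crit}. Indeed, the uniform bound gives $u_k\to u$ in $L^m(U_r)$ for all $2\le m<\infty$, so $\omega(U_r)=0$. Next, let $\zeta\in C_c^\infty(U_r)$ and test the difference of the equations for $u_k$ and $u_l$ with $\zeta^2(u_k-u_l)$. The products $\tilde u_k\otimes u_k$ converge in $L^2(\supp\zeta)$, and the pressure term is $O(\|u_k-u_l\|_{L^3(U_r)})$. Hence $\zeta\nabla u_k$ is a Cauchy sequence in $L^2(D)$, and $\lambda(U_r)=0$.
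\end{remark}

\appendix

\section{Power weights and heat kernels}\label{app}

\begin{proof}[Proof of Lemma \ref{weights}]
We have $|\chi_k*g|\lesssim\mathcal Mg$, where $\mathcal M$ is the Hardy-Littlewood maximal operator, so in (i) it suffices to treat $\mathcal M$ and the $R_i$. By translation and scaling we may then assume $x_0=0$ and $s=1$ in all three statements.

For $0\le a<4$, the weight $\rho^{-a}\simeq\min(1,|x|^{-a})$ is comparable to the minimum of two $A_1$ weights. It therefore belongs to $A_1\subset A_m$. Statement (i) follows from the classical theorem that $\mathcal M$ and the $R_i$ are bounded on $L^m(\sigma\,dx)$ whenever $\sigma\in A_m$ and $1<m<\infty$; see \cite[Chapter V]{Stein}.

Now let $h$ be a distribution on $\R^4$ which, away from the origin, is smooth and homogeneous of degree $-a<0$. Then
\begin{equation}\label{hom}
|\nabla^je^{\Delta}h(x)|\le C(h,j)\,(1+|x|)^{-a-j}\qquad\text{for all }j\ge0 .
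\end{equation}
To see this, split $h$ into a compactly supported distribution and a smooth function whose $j$-th derivatives are $O((1+|x|)^{-a-j})$. Convolution with the Gaussian turns the first into a Schwartz function and preserves the bounds on the second. Taking $h=|x|^{-7/2}$ in \eqref{hom} gives the upper bounds in (ii). The lower bound follows from
\[
\phi(x)\gtrsim\int_{B_1}|x-y|^{-7/2}\,dy\gtrsim(1+|x|)^{-7/2}.
\]
Taking for $h$ the Dirac mass and the kernel of $\mathbb P$, with $a=4$, gives (iii).
\end{proof}

\end{document}
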